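\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hR}{\widehat{\mathcal{R}}}

\title{Late-time scalar field evolution at background and perturbation levels: a global classification for analytic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we classify the late-time behaviour of the linear scalar perturbations of flat scalar field cosmologies. The potential is non-negative and analytic, with a logarithmic slope that is monotone at large field values. No $f$-deviser is needed, and all expanding backgrounds are covered, including oscillating ones and those tending to non-hyperbolic equilibrium points. We prove a trichotomy for the Bardeen potential. If the field does not settle at a degenerate zero of the potential, every Fourier mode converges, with a bound that is uniform at long wavelengths. At a quartic zero, the modes in an explicit band grow exponentially in conformal time. At a zero of order $2n\geq6$, every mode decays, but the logarithm of its maximal amplification diverges as $k^{-3/(2n-4)}$ when $k\to0$. Moreover, we give a necessary and sufficient condition on a runaway potential for the Bardeen potential to freeze at a non-zero value. Finally, for symmetric quartic zeros we show that the leading gravitational correction is an isospectral deformation of the Lam\'e equation, so that it creates no further resonances. The monomial and double exponential potentials serve as examples.
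\end{abstract}

\section{Introduction}\label{sec1}

Scalar fields are used to model inflation, reheating, dark matter and dark energy, and the potentials proposed for these purposes vary widely. It is therefore useful to know which properties of a potential decide the fate of a model. For homogeneous solutions this question has been studied in depth, for exponential potentials \cite{Copeland}, for potentials that drive accelerated expansion \cite{Rendall04,Rendall05}, and for fields oscillating about a minimum \cite{Turner,Rendall07,AHU,LKM}. The method of $f$-devisers \cite{Escobar} treats many potentials at once, provided that the derivative of the slope $\lambda=-V_{,\phi}/V$ is a function of $\lambda$.

Dynamical systems methods also apply to linear perturbations. In \cite{AUW}, Alho, Uggla and Wainwright built a regular system on a compact state space for the exponential potential, described its solutions globally, and indicated how to include other potentials. In \cite{Leon}, Leon, Chakraborty, Ghosh, Solanki, Sahoo and Gonz\'alez combined that formulation with $f$-devisers (see also \cite{Ghosh}). They listed the equilibrium points for the Bardeen potential, the comoving curvature perturbation and the Sasaki-Mukhanov variable, together with their linear stability. That analysis is local, and it leaves aside the non-hyperbolic points of the extended phase space. Furthermore, its variables become singular when the field crosses a zero of the potential, and two of its three perturbation equations are singular when $\dot\phi=0$. For an even monomial potential, both events occur infinitely often.

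On the other hand, oscillating backgrounds have been examined in the theory of preheating. In \cite{KH}, Kodama and Hamazaki controlled super-horizon modes for power-law potentials. The dust-like behaviour of perturbations of a massive field was discussed in \cite{JLM}, and effective sound speeds were obtained by averaging in \cite{CMN}. In \cite{GKLS}, the resonance band of the quartic potential was found from a Lam\'e equation, neglecting metric perturbations; these were included numerically in \cite{PE,BV}. Floquet charts and simulations \cite{LA,SPA} show that a mode stays in the band for the quartic potential and drifts across the bands for other powers. That picture guides our treatment of degenerate zeros.

Rigorous results for all wavenumbers are available for particular backgrounds. Nonlinear future stability is known for positive non-degenerate minima \cite{Ringstrom08}, and for the solutions $a=t^{p}$ of the exponential potential with $p>1$ \cite{Ringstrom09} or, on the torus, $2/3<p<1$ \cite{Bernhardt}. The linearised equations for perfect fluids were analysed in \cite{AR}. We know of no theorem, even at the linear level, that covers all expanding solutions for a general class of potentials.

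This paper proves such a theorem in the matterless setting of \cite{AUW,Leon}. We work with the exact linearised Einstein equations, with no slow-roll, long-wavelength or averaging approximation. We show that every mode of the Bardeen potential is bounded if and only if the field does not settle at a quartic zero of $V$. Boundedness in $L^2(\mathbb{R}^3)$ holds if and only if the field does not settle at any degenerate zero. The main tools are a Lyapunov function that makes hyperbolicity unnecessary, a curvature variable that is regular at $\dot\phi=0$, and the spectral theory of Hill's equation.

The plan of the paper is the following. Section \ref{sec2} contains the field equations and the hypotheses on the potential. In section \ref{sec3}, we classify the backgrounds. In section \ref{sec4}, we present the perturbation equations and state the main theorem, which is proved in section \ref{sec5}. Examples are given in section \ref{sec6}, and we conclude in section \ref{sec7}.

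\section{The equations}\label{sec2}

We consider a minimally coupled scalar field in a flat Friedmann-Lema\^itre-Robertson-Walker universe, in units where $8\pi G=1$. The background equations are
\begin{equation}\label{bg}
3H^2=\tfrac12\dot\phi^2+V,\qquad \dot H=-\tfrac12\dot\phi^2,\qquad \ddot\phi+3H\dot\phi+V_{,\phi}=0 .
\end{equation}
We write $N=\ln a$ and $\cH=aH$. A prime denotes the derivative with respect to the conformal time $\eta$, where $d\eta=dt/a$. For a wavenumber $k>0$, we define
\begin{equation}
x=\frac{\dot\phi}{\sqrt6H},\qquad \epsilon=-\frac{\dot H}{H^2}=3x^2\in[0,3],\qquad \lambda=-\frac{V_{,\phi}}{V},\qquad Z=\frac{k^2}{\cH^2}.
\end{equation}
Wherever $V>0$, these variables obey
\begin{equation}\label{ds}
\frac{dx}{dN}=\sqrt{\tfrac32}\,(1-x^2)(\lambda-\sqrt6x),\qquad \frac{d\phi}{dN}=\sqrt6x,\qquad \frac{dZ}{dN}=2(\epsilon-1)Z .
\end{equation}

A potential defined on an open interval $I\subseteq\mathbb{R}$ is called \emph{admissible} if it has the following properties.
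\begin{itemize}
\item[(H1)] $V$ is real analytic, non-negative and not constant.
\item[(H2)] $V\to\infty$ at every finite end of $I$.
\item[(H3)] Near every infinite end of $I$, $V$ is positive and $\lambda$ is a monotone function of $\phi$.
\end{itemize}
If $V$ is positive near infinity and has a $C^1$ $f$-deviser there, then $d\lambda/d\phi=-f(\lambda)$ is a scalar autonomous equation, so (H3) holds automatically. Hypothesis (H3) also holds for tails such as $\phi^{p}\ln^{q}\phi$ and $\phi^{p}e^{-q\phi^{m}}$, which are mentioned in \cite{Leon} as lying outside that method. The slope may tend to infinity, and $V$ may have several extrema.

By a \emph{background} we mean a solution of \eqref{bg} with $H(t_0)>0$ and non-constant $\phi$. A constant $\phi$ gives de Sitter space, where the Bardeen potential vanishes by \eqref{con} below.

The letters $C$ and $c$ denote positive constants that depend only on $V$ and the background, unless indicated otherwise. We write $F_1\asymp F_2$ if $cF_2\le F_1\le CF_2$, and $F_1\sim F_2$ if $F_1/F_2\to1$. The time $t_1$, with e-fold number $N_1$, is a sufficiently late time chosen independently of $k$.

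\section{Late-time dynamics of the background quantities}\label{sec3}

This section collects the properties of the background that we need. Related results can be found in \cite{Rendall04,Rendall05,Rendall07,AHU,LKM}.

\begin{proposition}\label{types}
For an admissible potential, every background exists for all $t\ge t_0$, satisfies $N\to\infty$, and is of exactly one of the following types.
\begin{enumerate}
\item Type $R$ (runaway): $\phi\to\pm\infty$.
\item Type $dS$ (de Sitter): $\phi\to\phi_\infty\in I$ and $\dot\phi\to0$, where $V_{,\phi}(\phi_\infty)=0$ and $V(\phi_\infty)>0$.
\item Type $O_n$ (oscillating): $\phi\to\phi_\infty\in I$ and $\dot\phi\to0$, where, for an integer $n\ge1$ and some $g>0$,
\begin{equation}\label{zero}
V=\frac{g}{2n}(\phi-\phi_\infty)^{2n}\left[1+O(\phi-\phi_\infty)\right].
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Since $-3H^2\le\dot H\le0$, we have $H(t_0)\ge H\ge[H(t_0)^{-1}+3(t-t_0)]^{-1}$. Thus $\dot\phi$ and $V(\phi)$ are bounded, and (H2) keeps $\phi$ away from the finite ends of $I$. Therefore the solution is global and $N\to\infty$. Moreover, $H$ decreases to a limit $H_\infty\ge0$, and $\int^\infty\dot\phi^2dt<\infty$.

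Suppose that $\phi$ has no limit in the extended real line. Then it crosses some compact interval infinitely often, and by (H1) we may take $V$ to be strictly monotone on that interval. Each of its points is visited at arbitrarily late times, so $V\le3H_\infty^2$ there. Hence $V\le3H_\infty^2-b$ on a subinterval $K$, for some $b>0$. While $\phi\in K$ we have $\dot\phi^2\ge2b$, so each crossing adds at least $\sqrt{2b}\,|K|$ to $\int\dot\phi^2dt$. This is a contradiction.

If the limit $\phi_\infty$ is finite, then $\dot\phi^2=6H^2-2V$ converges and is integrable, so $\dot\phi\to0$. It follows that $\ddot\phi\to-V_{,\phi}(\phi_\infty)$, which must vanish. Finally, by (H1), a zero of $V$ has finite even order.
\end{proof}

\subsection{Rolling solutions}

We call a background \emph{rolling} if it is of type $R$, or of type $dS$ with $V_{,\phi\phi}(\phi_\infty)\le0$. For type $R$ we assume, after a reflection, that $\phi\to+\infty$, and we put $\lambda_*=\lim_{\phi\to\infty}\lambda$. Since $V$ is bounded along the solution, $\lambda_*\in[0,\infty]$.

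\begin{lemma}\label{roll}
On a rolling background, $\epsilon$ is positive and monotone for $N\ge N_1$. Its limit is $\epsilon_*=\min\{\lambda_*^2/2,3\}$ for type $R$, and $\epsilon_*=0$ for type $dS$. For type $R$ with $\lambda_*>0$, the integral $\int^\infty Z\,dN$ is finite if and only if
\begin{equation}\label{J}
J\equiv\int^{\infty}\exp\left[\int^{\phi}\left(\lambda(\psi)-\frac{2}{\lambda(\psi)}\right)d\psi\right]d\phi<\infty .
\end{equation}
\end{lemma}

\begin{proof}
First, we show that $\dot\phi$ has no late zeros. For type $R$, (H1) and (H3) imply that $V_{,\phi}$ has a fixed non-zero sign for large $\phi$. At a zero of $\dot\phi$ we have $\ddot\phi=-V_{,\phi}$, so there is at most one such zero at late times. For type $dS$, differentiation of the Klein-Gordon equation gives
\[
\frac{d^2}{dt^2}\big(a^{3/2}\dot\phi\big)=\left(\tfrac94H^2-\tfrac32\dot H-V_{,\phi\phi}\right)a^{3/2}\dot\phi .
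\]
The bracket is eventually positive, so again there is at most one late zero. After a reflection, we may assume that $0<x<1$ at late times.

The function $\lambda(\phi(N))$ is eventually monotone, by (H3) or by analyticity at $\phi_\infty$. By \eqref{ds}, $\sigma=\lambda-\sqrt6x$ satisfies
\begin{equation}\label{sigma}
\frac{d}{dN}\left(\sigma\, e^{3\int(1-x^2)dN}\right)=\frac{d\lambda}{dN}\,e^{3\int(1-x^2)dN},\qquad \frac{d}{dN}\operatorname{artanh}x=\sqrt{\tfrac32}\,\sigma .
\end{equation}
The first identity shows that $\sigma$ eventually does not change sign. The second then shows that $x$ is monotone, with a limit $x_*$. For type $dS$, $x_*=0$. For type $R$, the limit of $\sigma$ must be zero if $x_*<1$, and it cannot be negative if $x_*=1$. Hence $\sqrt6x_*=\min\{\lambda_*,\sqrt6\}$.

If $\lambda_*>\sqrt2$, both $\int Z\,dN$ and $J$ diverge. If $0<\lambda_*\le\sqrt2$, then $\sigma$ is integrable in $N$ by \eqref{sigma}, and
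\begin{equation}\label{ZJ}
\frac{d}{dN}\left[\int^{\phi}\left(\lambda-\frac2\lambda\right)d\psi-\ln Z\right]=\left(\sqrt6x+\frac2\lambda\right)\sigma .
\end{equation}
Thus $Z/k^2$ is comparable to the integrand of $J$. Since $d\phi/dN\to\lambda_*$, the two integrals converge or diverge together.
\end{proof}

\subsection{Oscillating solutions}

For type $O_n$, we shift the field so that $\phi_\infty=0$. The next lemma is the virial law of \cite{Turner}, with an error term.

\begin{lemma}\label{virial}
On a background of type $O_n$, there is $h>0$ such that
\begin{equation}\label{Ha}
H=h\,a^{-3n/(n+1)}\left[1+O\big(a^{-3/(n+1)}\big)\right].
\end{equation}
In particular, $H\sim(n+1)/(3nt)$ and $a\sim c\,t^{(n+1)/(3n)}$.
\end{lemma}

\begin{proof}
Let $\epsilon_n=3n/(n+1)$. We have $\phi\dot\phi/H=O(\phi)$, $V=(3-\epsilon)H^2$ and $\phi V_{,\phi}=2nV[1+O(\phi)]$. Therefore
\[
\frac{d}{dN}\frac{\phi\dot\phi}{H}=\frac{\dot\phi^2-\phi V_{,\phi}}{H^2}-(3-\epsilon)\frac{\phi\dot\phi}{H}=2(n+1)(\epsilon-\epsilon_n)+O(\phi),
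\]
and so
\[
\frac{d}{dN}\left[\ln\left(Ha^{\epsilon_n}\right)+\frac{\phi\dot\phi}{2(n+1)H}\right]=O(\phi).
\]
As $\phi\to0$, this gives $\ln H=-\epsilon_nN+o(N)$. Then $|\phi|\le CH^{1/n}$ is integrable in $N$, and $Ha^{\epsilon_n}$ has a positive limit $h$. Hence $\phi=O(a^{-3/(n+1)})$, and integration from $N$ to infinity yields \eqref{Ha}.
\end{proof}

\section{Evolution of cosmological perturbations}\label{sec4}

\subsection{Evolution of the gauge-invariant quantities}

In the Newtonian gauge, the metric is $-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf{x}^2$, where $\Phi$ is the Bardeen potential \cite{Bardeen,MFB}. The Sasaki-Mukhanov variable, called $\varphi_c$ in \cite{AUW,Leon}, is $Q=\delta\phi+\dot\phi\Phi/H$. Up to a conventional sign, the comoving curvature perturbation is $\cR=HQ/\dot\phi$. A Fourier mode with $k>0$ obeys \cite{KH,MFB}
\begin{align}
&\ddot Q+3H\dot Q+\left(\frac{k^2}{a^2}+M^2\right)Q=0,\qquad M^2=V_{,\phi\phi}+\frac{2\dot\phi V_{,\phi}}{H}+\frac{\dot\phi^2V}{H^2},\label{MS}\\
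&\frac{2k^2}{a^2}\Phi=-\dot\phi\dot Q-\left[V_{,\phi}+(3-\epsilon)H\dot\phi\right]Q,\label{con}\\
&\frac{d\Phi}{dN}+(1+\epsilon)\Phi=p,\qquad p\equiv\frac{\dot\phi Q}{2H}=\epsilon\cR .\label{Phi}
\end{align}
These equations are regular at the zeros of $\dot\phi$ and of $V$. The third follows from the first two, so the solution space is two-dimensional. It suffices to consider real solutions. For $k=0$, equation \eqref{MS} has the solution $\dot\phi/H$.

Where $\dot\phi\neq0$, equation \eqref{con} is equivalent to
\begin{equation}\label{Req}
\frac{d\cR}{dN}=-\frac{Z}{\epsilon}\Phi,\qquad\text{or}\qquad \frac{dp}{dN}=\ell\,p-Z\Phi,\qquad \ell\equiv\frac{d\ln\epsilon}{dN}.
\end{equation}
In terms of $v=aQ$, equations \eqref{MS} and \eqref{con} read
\begin{align}
&v''+\left(k^2+a^2V_{,\phi\phi}+G\right)v=0,\qquad G=\frac{2a^2\dot\phi V_{,\phi}}{H}+\cH^2\left[2\epsilon(3-\epsilon)-2+\epsilon\right],\label{v}\\
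&2k^2\Phi=-\dot\phi\,v'-a\left[V_{,\phi}+(2-\epsilon)H\dot\phi\right]v.\label{vPhi}
\end{align}

We measure the size of a mode, and its maximal amplification, by
\begin{equation}
D(t)=\left[\dot Q^2+\left(1+\frac{k^2}{a^2}\right)Q^2+\Phi^2\right]^{1/2},\qquad \Gamma(k)=\sup_{D(t_0)=1}\ \sup_{t\ge t_0}|\Phi(t)| .
\end{equation}
On $[t_0,t_1]$, equations \eqref{MS} and \eqref{Phi} give $|\dot D|\le CD$, with $C$ independent of $k$. Together with \eqref{con}, this yields
\begin{equation}\label{local}
D(t)\asymp D(t_0),\qquad (1+k^2)|\Phi(t)|\le CD(t_0),\qquad t_0\le t\le t_1 .
\end{equation}
Hence all estimates may be started at $t_1$.

\subsection{Late-time behaviour of the perturbations}

We say that a property holds for \emph{generic} modes of wavenumber $k$ if it holds outside a proper linear subspace of the solution space. The main result is the following; it is summarised in Tab.~\ref{tab}.

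\begin{theorem}\label{main}
Let $V$ be admissible, and consider any background.
\begin{enumerate}
\item \textbf{Types $R$, $dS$ and $O_1$.} For every mode, $\Phi$ has a finite limit $\Phi_\infty$. There is $d\ge0$ such that $\Gamma(k)\le C(1+k)^d$ for all $k>0$, and $d=0$ for types $R$ and $dS$. Moreover:
\begin{enumerate}
\item For type $dS$, and for type $R$ with $\lambda_*=0$, we have $\Phi_\infty=0$.
\item For type $R$ with $\lambda_*>0$, $\cR$ has a limit $\cR_\infty$, and $\Phi_\infty=\epsilon_*\cR_\infty/(1+\epsilon_*)$. If $J<\infty$, then $\cR_\infty\ne0$ for generic modes. If $J=\infty$, then $\cR_\infty=0$ for all modes.
\item For type $O_1$, we have $Q=\cR_\infty\dot\phi/H+O(t^{-1/3})$ and $\Phi_\infty=\frac35\cR_\infty$, where the constant $\cR_\infty$ is non-zero for generic modes.
\end{enumerate}
\item \textbf{Type $O_2$.} Let $\omega_\infty=(12gh^2)^{1/4}$, with $g$ and $h$ given by \eqref{zero} and \eqref{Ha}. If
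\begin{equation}\label{band}
\tfrac32<k^2/\omega_\infty^2<\sqrt3,
\end{equation}
there is $\mu(k)>0$ such that $\limsup_{\eta\to\infty}\eta^{-1}\ln|\Phi|=\mu(k)$ for generic modes. For all other $k$, no mode grows exponentially in $\eta$. If the fifth derivative of $V$ vanishes at $\phi_\infty$, then $\Phi=O(1/t)$ and $Q=O(1/a)$ for every $k$ outside the closure of the band \eqref{band}.
\item \textbf{Types $O_n$ with $n\ge3$.} For every $k_0>0$ and all $k\ge k_0$,
\begin{equation}\label{decay}
|\Phi|\le C(k_0)\,H\,D(t_0),\qquad |Q|\le C(k_0)\,D(t_0)/a .
\end{equation}
However, for all sufficiently small $k$,
\begin{equation}\label{IR}
c\,k^{-3/(2n-4)}\le\ln\Gamma(k)\le C\,k^{-3/(2n-4)} .
\end{equation}
\end{enumerate}
\end{theorem}

By \emph{smooth data} we mean initial values $(Q,\dot Q,\Phi)$ that belong to all the Sobolev spaces $H^m$ and satisfy the constraint \eqref{con}.

\begin{corollary}\label{cor}
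Let $V$ be admissible, and consider any background.
\begin{enumerate}
\item All Fourier modes of $\Phi$ are bounded if and only if the background is not of type $O_2$.
\item On $\mathbb{R}^3$, $\|\Phi(t)\|_{L^2}$ is bounded for all smooth data if and only if the background is not of type $O_n$ with $n\ge2$.
\item On a flat torus, $\Phi(t)$ converges in $C^\infty$ for all smooth data of zero mean if the background is not of type $O_2$.
\end{enumerate}
\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}
\hline
Type & Condition & $\Phi$ as $t\to\infty$ & $\Gamma(k)$\\\hline
$dS$ & & $\to0$ & bounded\\\hline
$R$ & $\lambda_*=0$ & $\to0$ & bounded\\\hline
$R$ & $\lambda_*>0$, $J<\infty$ & $\to\epsilon_*\cR_\infty/(1+\epsilon_*)\neq 0$ & bounded\\\hline
$R$ & $\lambda_*>0$, $J=\infty$ & $\to0$ & bounded\\\hline
$O_1$ & & $\to3\cR_\infty/5\neq 0$ & $\le C(1+k)^d$\\\hline
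$O_2$ & $k$ in the band \eqref{band} & exponential growth in $\eta$ & infinite\\\hline
$O_n$ & $n\ge3$ & $O(1/t)$ & finite, with \eqref{IR}\\\hline
\end{tabular}
\caption{Late-time behaviour of a generic mode of the Bardeen potential.}
\label{tab}
\end{table}

\section{Global analysis at background and perturbation levels}\label{sec5}

We now prove Theorem \ref{main}. For the types $O_n$ we set $g=1$. This is achieved by multiplying times and lengths by $\sqrt g$, which leaves $k/\omega_\infty$ unchanged.

\subsection{Rolling solutions: a Lyapunov function}\label{sec:roll}

From \eqref{ds}, \eqref{Phi} and \eqref{Req} we obtain the exact identity
\begin{equation}\label{Lyap}
E\equiv p^2+Z\Phi^2,\qquad \frac{dE}{dN}=2\ell\,p^2-4Z\Phi^2 .
\end{equation}
Thus $E$ is non-increasing when $\ell\le0$, and $E/\epsilon^2$ is non-increasing when $\ell\ge0$. By Lemma \ref{roll}, one of these alternatives holds for all $N\ge N_1$. Using also \eqref{Phi}, we have, for $N\ge N_2\ge N_1$,
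\begin{equation}\label{Ebound}
|p(N)|\le\sqrt{E(N)}\le\frac{3\sqrt{E(N_2)}}{\epsilon(N_2)},\qquad |\Phi(N)|\le|\Phi(N_2)|+\sup_{[N_2,N]}|p| .
\end{equation}
By \eqref{local}, $E(N_1)\le CD(t_0)^2$. Therefore $\Gamma(k)\le C$.

To find the limits, we fix $k$ and allow the constants to depend on it. Since $\epsilon$ is monotone, $Z$ is eventually monotone by \eqref{ds}. If $\epsilon_*>0$, then $|\ell|$ is integrable. There are three cases.

\begin{enumerate}
\item \emph{Case $\epsilon_*=0$.} Here $\epsilon$ is non-increasing and $Z$ decays exponentially in $N$. By \eqref{Req},
\[
p(N)=\frac{\epsilon(N)}{\epsilon(N_1)}p(N_1)-\int_{N_1}^N\frac{\epsilon(N)}{\epsilon(\tilde N)}\,Z\Phi\,d\tilde N .
\]
This tends to zero by dominated convergence. Then $\Phi\to0$ by \eqref{Phi}.

\item \emph{Case $\epsilon_*>0$ and $Z\ge Z_1>0$.} Let $\tilde E=E-b\,p\Phi$, where $b>0$ is small enough that $\tilde E\asymp E$. Then
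\[
\frac{d\tilde E}{dN}=-bp^2-(4-b)Z\Phi^2+b(1+\epsilon)p\Phi+\ell\,(2p^2-b\,p\Phi).
\]
We have $(1+\epsilon)|p\Phi|\le\frac12p^2+(8/Z_1)Z\Phi^2$. Hence $d\tilde E/dN\le(-c+C|\ell|)\tilde E$ for small $b$, and $\cR$ and $\Phi$ tend to zero. In this case $\int Z\,dN=\infty$.

\item \emph{Case $\epsilon_*>0$ and $Z\to0$.} The term $2\ell p^2$ in \eqref{Lyap} is integrable, so $E$ converges and $\int Z\Phi^2dN<\infty$. Since $Z\Phi^2\to0$, the function $p^2$ converges, and so does the continuous function $p$. Thus $\cR\to\cR_\infty$, and \eqref{Phi} gives $\Phi\to\epsilon_*\cR_\infty/(1+\epsilon_*)$.

If $\cR_\infty\ne0$ for some mode, it follows that $\int Z\,dN<\infty$. Conversely, suppose that this integral is finite, and take the mode with $(\cR,\Phi)=(1,0)$ at $N_2$. By \eqref{Ebound}, $|\Phi|\le3$. Then \eqref{Req} gives $|\cR_\infty-1|\le3\int_{N_2}^\infty(Z/\epsilon)\,dN$, which is less than one for large $N_2$. So $\cR_\infty$ is a non-zero linear functional on the solution space.
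\end{enumerate}
Together with Lemma \ref{roll}, this proves part 1 for rolling backgrounds.

\subsection{De Sitter solutions at a non-degenerate minimum}

In the remaining case of type $dS$, we have $M^2\to m^2=V_{,\phi\phi}(\phi_\infty)>0$ and $H\to H_\infty>0$. The function $\cE=\dot Q^2+(k^2/a^2+m^2)Q^2+bQ\dot Q$ satisfies
\[
\dot\cE=-(6H-b)\dot Q^2-(2H+b)\frac{k^2}{a^2}Q^2-bM^2Q^2-\left[2(M^2-m^2)+3bH\right]Q\dot Q .
\]
Choose first $b>0$ small and then $t_1$ large, both independently of $k$. For $t\ge t_1$ we obtain $\cE\asymp\dot Q^2+(1+k^2/a^2)Q^2$ and $\dot\cE\le-c\,\cE$. Hence $|p|\le CD(t_0)$ and $p\to0$. By \eqref{Phi}, $\Gamma(k)\le C$ and $\Phi\to0$.

\subsection{Quadratic zero: a regular curvature perturbation}\label{sec:quad}

For type $O_1$, Lemma \ref{virial} gives $a\sim c\,t^{2/3}$, $H\sim2/(3t)$ and $\phi,\dot\phi=O(1/t)$. The variable $u=a^{3/2}Q$ obeys
\begin{equation}\label{u}
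\ddot u+\left(1+\delta+\frac{k^2}{a^2}\right)u=0,\qquad \delta=M^2-1-\tfrac94H^2-\tfrac32\dot H=O(1/t).
\end{equation}
As in \cite{KH}, we compare $u$ with the exact solution $u_0=a^{3/2}\dot\phi/H$ for $k=0$. It satisfies
\[
r^2\equiv u_0^2+\dot u_0^2=\frac{a^3}{H^2}\left[\dot\phi^2+\phi^2+O(H^3)\right]\sim6a^3 .
\]
We define $\hR$ and $\varrho$ by
\begin{equation}\label{frame}
u=\hR\,u_0+\varrho\,\dot u_0,\qquad \dot u=\hR\,\dot u_0-\varrho\,u_0 .
\end{equation}
Unlike $\cR=u/u_0$, the variable $\hR=(u_0u+\dot u_0\dot u)/r^2$ is regular at $\dot\phi=0$. By \eqref{con}, $r^2\varrho=\dot u_0u-u_0\dot u=2k^2a\Phi/H$, so that $|\varrho|\le Ck^2t^{-1/3}|\Phi|$. From \eqref{u} and \eqref{Phi} we get the exact equations
\begin{equation}\label{hR}
r^2\frac{d\hR}{dt}=-\delta\,\varrho\,(\dot u_0^2-u_0^2)-\frac{k^2}{a^2}\dot u_0u,\qquad \frac{d\Phi}{dN}+(1+\epsilon)\Phi=\epsilon\hR+\frac{u_0\dot u_0}{2a^3}\varrho .
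\end{equation}

Let $0<b<1$ and $t_k=\max\{t_1,k^6/b^3\}$, so that $k^2t^{-1/3}\le b$ for $t\ge t_k$. At these times,
\begin{equation}\label{hRbound}
\big|d\hR/dt\big|\le Ck^2t^{-4/3}\big(|\hR|+|\Phi|\big).
\end{equation}
Taking suprema over any interval $[t_k,t]$, we find
\begin{align*}
\sup|\hR-\hR(t_k)|&\le Cb\,\big(\sup|\hR|+\sup|\Phi|\big),\\
\sup|\Phi|&\le|\Phi(t_k)|+3\sup|\hR|+Cb\sup|\Phi| .
\end{align*}
For small $b$, independent of $k$, these inequalities give $|\hR|+|\Phi|\le C(|\hR(t_k)|+|\Phi(t_k)|)$ for all $t\ge t_k$. They also show that the mode with $(\hR,\Phi)=(1,0)$ at $t_k$ keeps $|\hR-1|\le1/2$. By \eqref{hRbound}, $\hR=\cR_\infty+O(t^{-1/3})$, where $\cR_\infty$ is a non-zero linear functional. The formula for $Q$ now follows from \eqref{frame}.

The second equation in \eqref{hR} becomes $\frac{d}{dt}(a\Phi/H)=a[\epsilon\cR_\infty+O(t^{-1/3})]$. Since $a\epsilon=\frac{d}{dt}(a/H)-a$, we obtain
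\[
\Phi=\cR_\infty\left(1-\frac Ha\int_{t_k}^ta\,dt\right)+o(1)\longrightarrow\frac35\cR_\infty .
\]

Finally, on $[t_1,t_k]$ the energy $\cE=\dot u^2+(1+k^2/a^2)u^2$ satisfies $\dot\cE\le|\delta|\cE\le C\cE/t$. It therefore grows at most by a fixed power of $t_k\le C(1+k)^6$. Hence $Q$, $\hR$ and, by \eqref{Phi}, $\Phi$ are bounded there by $C(1+k)^dD(t_0)$ for some $d$. This completes the proof of part 1.

\subsection{Extended phase space near a degenerate zero}\label{sec:ext}

Let $n\ge2$. We define the amplitude $A$, the conformal frequency $\omega$ and a new time $s$ by
\begin{equation}
3H^2=\frac{A^{2n}}{2n},\qquad \omega=aA^{n-1},\qquad ds=\omega\,d\eta .
\end{equation}
Lemma \ref{virial} gives $s\sim c\,t^{1/n}$ and, for some $c_0>0$,
\begin{equation}\label{scales}
A\asymp\frac1s,\qquad \cH\asymp\omega A,\qquad \omega\sim c_0s^{-\nu},\qquad \nu=\frac{2n-4}{3}.
\end{equation}
For $n=2$, we have $\omega\to\omega_\infty$. The normalised variables $\xi=\phi/A$ and $\zeta=\dot\phi/A^n$, which are similar to those of \cite{AHU}, satisfy
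\begin{equation}
\frac{d\xi}{ds}=\zeta+O(A),\qquad \frac{d\zeta}{ds}=-\xi^{2n-1}+O(A),\qquad n\zeta^2+\xi^{2n}=1+O(A).
\end{equation}
For $A=0$ this is a single periodic orbit. Let $(\xi_0,\zeta_0)$ be the solution with initial value $(1,0)$, and let $T$ be its period. By continuous dependence, the successive late times $s_1<s_2<\cdots$ at which $\zeta=0$ and $\xi>0$ satisfy $s_{j+1}-s_j\to T$. Moreover, $(\xi,\zeta)(s_j+\cdot)\to(\xi_0,\zeta_0)$ uniformly on bounded intervals. We choose $t_1$ to correspond to $s_1$.

For the perturbation, we put $W=(X,Y)=(\omega^{1/2}v,\omega^{-1/2}v')$ and $\kappa=k/\omega$. Since $G=O(\omega^2A)$, equations \eqref{v} and \eqref{vPhi} become
\begin{align}
&\frac{dX}{ds}=Y+\gamma X,\qquad \frac{dY}{ds}=-\left[\kappa^2+(2n-1)\xi^{2n-2}+O(A)\right]X-\gamma Y,\label{XY}\\
&2k^2\Phi=-A^n\omega^{1/2}\left[\zeta Y+\left(\xi^{2n-1}+O(A)\right)X\right],\label{XYPhi}
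\end{align}
where $\gamma=\frac12\,d\ln\omega/ds=O(A)$. The terms $O(A)$ do not depend on $k$. The system \eqref{XY} is traceless. For $A=0$ and constant $\kappa$, it reduces to Hill's equation
\begin{equation}\label{Hill}
\frac{d^2X}{ds^2}+\left[\kappa^2+(2n-1)\xi_0^{2n-2}\right]X=0 .
\end{equation}
We denote by $\mathsf M(\kappa)$ the monodromy matrix of \eqref{Hill} over $[0,T]$, and by $\mathsf T_j$ the transfer matrix of \eqref{XY} over $[s_j,s_{j+1}]$. On other quantities, a subscript $j$ indicates the value at $s_j$.

\begin{lemma}\label{transfer}
As $j\to\infty$, uniformly for $\kappa_j$ in a compact subset of $(0,\infty)$,
\[
\mathsf T_j=\mathsf M(\kappa_j)+o(1),\qquad \max_{[s_j,s_{j+1}]}|\Phi|\asymp k^{-2}A_j^n\omega_j^{1/2}|W_j| .
\]
\end{lemma}

\begin{proof}
On $[s_j,s_{j+1}]$ we have $\kappa/\kappa_j\to1$, so the first statement follows from continuous dependence. For the same reason, the bracket in \eqref{XYPhi} differs by $o(|W_j|)$ from $\zeta_0\,d\tilde X/ds+\xi_0^{2n-1}\tilde X$. Here $\tilde X$ solves \eqref{Hill} with $\kappa=\kappa_j$ and initial value $W_j$. The derivative of this expression is $-\kappa_j^2\zeta_0\tilde X$, so it vanishes identically only if $W_j=0$. Its maximum modulus over a period is therefore a norm of $W_j$ that depends continuously on $\kappa_j$. Compactness gives the second statement.
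\end{proof}

We also use the elementary \emph{cone property}. Let $\mathsf M$ have eigenvalues $\Lambda^{\pm1}$ with $|\Lambda|>1$, let $W^\pm$ be the components of $W$ along its eigenvectors, and let $1<\Lambda_1<|\Lambda|$. Then every matrix close enough to $\mathsf M$ maps the cone $|W^-|\le|W^+|$ into itself, and multiplies $|W^+|$ there by at least $\Lambda_1$.

\subsection{Quartic zero}\label{sec:quartic}

\subsubsection{The resonance band}

For $n=2$, we have $\xi_0=\operatorname{cn}(s,1/\sqrt2)$, and \eqref{Hill} is a Lam\'e equation. For $\kappa>0$, it has exponentially growing solutions exactly when $3/2<\kappa^2<\sqrt3$ \cite{GKLS}.

Fix $k$. By Lemma \ref{transfer}, $\mathsf T_j\to\mathsf M(k/\omega_\infty)$. Let $|\Lambda|\ge1$ be the spectral radius of this limit. Using a norm adapted to it, we see that $\limsup j^{-1}\ln|W_j|\le\ln|\Lambda|$ for every mode. If $|\Lambda|>1$, the cone property provides, for each $\Lambda_1<|\Lambda|$, a mode whose exponent is at least $\ln\Lambda_1$. The largest exponent is attained on one of any two independent modes, so it equals $\ln|\Lambda|$. The modes with a smaller exponent form a proper subspace.

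Now $\eta_j\sim jT/\omega_\infty$ and $A_j^2\omega_j^{1/2}\asymp j^{-2}$. Lemma \ref{transfer} then gives the first two assertions of part 2, with $\mu(k)=\omega_\infty T^{-1}\ln|\Lambda|$.

\subsubsection{Absence of gravitational resonances}

The gravitational term $G$ in \eqref{v} decays only as $1/\eta$, and it oscillates with the period of the Lam\'e coefficient. A term of this kind can produce power-law growth, as it does for a massive field \cite{KH}. Here, this could happen at each of the infinitely many closed gaps of the Lam\'e equation. We show that it does not.

Assume that $V=\phi^4/4+O(\phi^6)$. We multiply $a$ and $k$ by a common constant so that $\omega_\infty=1$, that is, $h^2=1/12$. In this subsection, the constants may depend on $k$. By Lemma \ref{virial}, $a'=a^2H=h+O(1/\eta)$ and $\cH\asymp1/\eta$. Also, $\cH'=(1-\epsilon)\cH^2=O(\eta^{-2})$.

The field $\chi=a\phi$ and its derivative $\chi'=a^2\dot\phi+\cH\chi$ are bounded, and
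\[
\chi''=-a^3V_{,\phi}+(2-\epsilon)\cH^2\chi=-\chi^3+O(\eta^{-2}).
\]
Thus every polynomial $P(\chi,\chi')$ satisfies
\[
P'=\cD P+O(\eta^{-2}),\qquad \cD\equiv\chi'\frac{\partial}{\partial\chi}-\chi^3\frac{\partial}{\partial\chi'} .
\]
We put $y=\chi^2$, $e=2\chi'^2+\chi^4$ and $U=k^2+3y$. The Friedmann equation gives $e\to12h^2=1$. Moreover,
\[
\cD e=0,\qquad \cD^2y=e-3y^2,\qquad \cD^3y=-6y\,\cD y .
\]
For the operator $\cL P=\cD^3P+4U\cD P+2(\cD U)P$, these relations give
\[
\cL1=6\,\cD y,\qquad \cL y=(4k^2+12y)\,\cD y,\qquad \cL y^2=(6e+8k^2y)\,\cD y .
\]
Consequently,
\begin{align}
\cL F&=0, & F&=y^2-\tfrac23k^2y+\tfrac49k^4-e,\label{F}\\
\cL\beta&=12y\,\cD y, & \beta&=y-\tfrac23k^2 .\label{beta}
\end{align}
The polynomial $F$ is Hermite's product of two Lam\'e solutions, which was also used in \cite{GKLS}. The key observation is that \eqref{beta} reproduces the gravitational term:
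\begin{equation}\label{key}
G=\frac{2\chi^3\chi'}{aa'}+O(\eta^{-2})=24\,\cH\chi^3\chi'+O(\eta^{-2})=\cH\,\cL\beta+O(\eta^{-2}).
\end{equation}

We introduce the matrices
\[
\mathsf K=\begin{pmatrix}0&1\\-U&0\end{pmatrix},\qquad
\mathsf E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
\mathsf B_P=\begin{pmatrix}-\cD P&2P\\-\cD^2P-2UP&\cD P\end{pmatrix}.
\]
Direct multiplication gives
\begin{equation}\label{Lax}
[\mathsf K,\mathsf B_P]-\cD\mathsf B_P=(\cL P)\,\mathsf E .
\end{equation}
This is the identity behind the isospectral flows of the Korteweg-de Vries hierarchy \cite{Lax}.

Since $a^2V_{,\phi\phi}=3y+O(\eta^{-2})$, equations \eqref{v} and \eqref{key} show that $w=(v,v')^{\mathsf T}$ obeys
\[
w'=\left[\mathsf K-\cH(\cL\beta)\mathsf E+O(\eta^{-2})\right]w .
\]
For large $\eta$, we substitute $w=(1+\cH\mathsf B_\beta)\tilde w$. By \eqref{Lax}, the terms of order $\cH$ cancel:
\[
\tilde w'=\left[\mathsf K+\cH\big([\mathsf K,\mathsf B_\beta]-\cD\mathsf B_\beta-(\cL\beta)\mathsf E\big)+O(\eta^{-2})\right]\tilde w=\left[\mathsf K+O(\eta^{-2})\right]\tilde w .
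\]

Finally, consider the quadratic form
\[
\mathcal I=F\tilde w_2^2-(\cD F)\,\tilde w_1\tilde w_2+\left(\tfrac12\cD^2F+UF\right)\tilde w_1^2 .
\]
Its derivative is $\mathcal I'=\frac12(\cL F)\tilde w_1^2+O(\eta^{-2})|\tilde w|^2$, and the first term vanishes by \eqref{F}. Its determinant $\Delta=F(\frac12\cD^2F+UF)-\frac14(\cD F)^2$ satisfies $\cD\Delta=\frac12F\cL F=0$. Every orbit of $\cD$ meets $\chi=0$, so $\Delta$ can be evaluated there:
\[
\Delta=k^2\left(\tfrac49k^4-e\right)\left(\tfrac49k^4-\tfrac43e\right)\longrightarrow\tfrac{16}{81}k^2\left(k^4-\tfrac94\right)\left(k^4-3\right).
\]
Outside the closure of the band, this limit is positive. The coefficients of $\mathcal I$ are bounded, so $|\mathcal I|\asymp|\tilde w|^2$ at late times, and $|\mathcal I'|\le C\eta^{-2}|\mathcal I|$. Hence $v$ and $v'$ are bounded. Therefore $Q=O(1/a)$, and \eqref{vPhi} gives $\Phi=O(H)=O(1/t)$. This proves part 2.

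\subsection{Zeros of order six or higher}\label{sec:high}

Let $n\ge3$, so that $\nu\ge2/3$ and $\kappa\asymp ks^\nu$.

\subsubsection{Decay and upper bound}

At late times, $0\le a^2V_{,\phi\phi}\le C\omega^2$, $|(a^2V_{,\phi\phi})'|\le C\omega^3$ and $|G|\le C\omega^2A$. The energy $\cE=v'^2+(k^2+a^2V_{,\phi\phi})v^2$ satisfies $\cE'=(a^2V_{,\phi\phi})'v^2-2Gvv'$. By \eqref{scales},
\begin{equation}\label{En}
\left|\frac{d\cE}{ds}\right|\le C\left(\frac{1}{k^2s^{2\nu}}+\frac{1}{k\,s^{1+\nu}}\right)\cE .
\end{equation}
The bracket is integrable because $2\nu>1$. Hence $\cE\le C(k_0)D(t_0)^2$ for $k\ge k_0$. We have $|v|\le\sqrt\cE/k$ and, by \eqref{vPhi}, $k^2|\Phi|\le CH(1+k^{-1})\sqrt\cE$. This proves \eqref{decay}.

For small $k$, let $s_*=k^{-1/\nu}$. On $[s_1,s_*]$ we have $\kappa\le C$, so the coefficients of \eqref{XY} are bounded and $|W|\le e^{Cs_*}|W_1|$. On $[s_*,\infty)$, the integral of the bracket in \eqref{En} is at most $Cs_*$. Passing from $D(t_0)$ to $W$, from $W$ to $\cE$ at $s_*$, and from either of them to $\Phi$, costs only fixed powers of $1/k$. This gives the upper bound in \eqref{IR}.

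\subsubsection{Existence of a resonance band}

We use the following theorem of Borg \cite{Borg} and Hochstadt \cite{Hochstadt}. Let $q$ be a smooth real periodic function. If the spectrum of $-d^2/ds^2+q$ on the line has at most one open bounded gap, then
\begin{equation}\label{onegap}
\frac{d^2q}{ds^2}=3q^2+c_1q+c_2
\end{equation}
for some real constants $c_1$ and $c_2$.

\begin{lemma}\label{gap}
For $n\ge3$, there is $\kappa_*>0$ such that $\mathsf M(\kappa_*)$ has spectral radius greater than one.
\end{lemma}

\begin{proof}
Take $q=-(2n-1)\xi_0^{2n-2}$, which has period $T/2$. The function $\zeta_0$ solves \eqref{Hill} with $\kappa=0$. It is antiperiodic over $T/2$ and has exactly one zero in $[0,T/2)$. By the oscillation theorem for Hill's equation \cite{MW}, $\kappa^2=0$ is one of the two lowest antiperiodic eigenvalues, that is, an endpoint of the first gap. Hence all the other bounded gaps lie in $\kappa^2>0$.

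If they were all closed, $q$ would satisfy \eqref{onegap}. At a zero of $\xi_0$, the function $q$ vanishes to order $2n-2\ge4$, so $c_2=0$. Uniqueness for \eqref{onegap} would then give $q\equiv0$, which is false. Any $\kappa_*^2>0$ inside an open gap has the required property.
\end{proof}

\subsubsection{Lower bound}

By \eqref{scales}, $\kappa_j/k\sim c_3j^\nu$ for some $c_3>0$. Let $j_-$ and $j_+$ be the integer parts of $(\kappa_*/c_3k)^{1/\nu}$ and $(1+b)(\kappa_*/c_3k)^{1/\nu}$. We fix $b>0$ small. By Lemmas \ref{transfer} and \ref{gap}, for all small $k$ the matrices $\mathsf T_j$ with $j_-\le j\le j_+$ are close enough to $\mathsf M(\kappa_*)$ for the cone property to apply.

Let $\mathsf S_j$ be the transfer matrix from $s_1$ to $s_j$. It is a $2\times2$ matrix of unit determinant, so $\|\mathsf S_j^{-1}\|=\|\mathsf S_j\|$. Therefore
\[
\|\mathsf S_{j_+}\|\,\|\mathsf S_{j_-}\|\ge\|\mathsf S_{j_+}\mathsf S_{j_-}^{-1}\|\ge c\,\Lambda_1^{\,j_+-j_-}.
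\]
Hence there is a mode with $|W_1|=1$ and $|W_j|\ge\exp(c\,k^{-1/\nu})$, where $j=j_-$ or $j=j_+$. For this mode, $D(t_0)\le Ck^{-2}$ by \eqref{con} and \eqref{local}. Also, $A_j^n\omega_j^{1/2}\asymp k^{n/\nu+1/2}$. Lemma \ref{transfer} now gives the lower bound in \eqref{IR}. This completes the proof of Theorem \ref{main}. \qed

\subsection{Superposition of modes}

It remains to prove Corollary \ref{cor}. Its first statement is contained in Theorem \ref{main}. On a torus, the non-zero wavenumbers are bounded away from zero. Unless the type is $O_2$, each mode converges and $\Gamma(k)$ grows at most polynomially on these wavenumbers, so dominated convergence proves the third statement. On $\mathbb{R}^3$, Plancherel's theorem gives boundedness for types $R$, $dS$ and $O_1$.

For type $O_n$ with $n\ge2$, there is $k_1$ such that $\sup_{0<k\le k_1}\Gamma(k)=\infty$. Consider the Hilbert space of data that satisfy \eqref{con} and have Fourier support in $k\le k_1$, with squared norm $\int D(t_0)^2d^3k$. All such data are smooth. The map from the data to $\Phi(t)\in L^2$ is a bounded Fourier multiplier whose symbol is continuous for $k>0$. The supremum over $t$ of its norm is therefore $\sup_{0<k\le k_1}\Gamma(k)=\infty$. By the uniform boundedness principle, $\|\Phi(t)\|_{L^2}$ is unbounded for some data. \qed

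\section{Application to specific potentials}\label{sec6}

\subsection{First Example: monomial potential}

Consider $V=V_0\phi^m$, with $V_0>0$ and $f(\lambda)=-\lambda^2/m$. We take $I=(0,\infty)$ if $m<0$, and $I=\mathbb{R}$ if $m$ is a positive even integer. The following statements hold for every background.
\begin{enumerate}
\item For $m<0$, the type is $R$ with $\lambda_*=0$. This is the non-hyperbolic de Sitter point of \cite{Leon}. Every mode of $\Phi$ tends to zero.
\item For $m=2$, every mode of $\Phi$ converges, generically to a non-zero value.
\item For $m=4$, generic modes in the band \eqref{band} grow exponentially in $\eta$. All modes outside its closure decay as $1/t$.
\item For $m\ge6$, every mode decays as $1/t$, and $\ln\Gamma(k)\asymp k^{-3/(m-4)}$ as $k\to0$.
\end{enumerate}

\subsection{Second Example: double exponential potential}

Consider $V=V_1e^{\alpha\phi}+V_2e^{\beta\phi}$, with $V_1,V_2>0$ and $\alpha<\beta$. If $\alpha\beta<0$, every background is of type $dS$, and $\Phi\to0$. Otherwise, every background is of type $R$, with $\lambda_*=\min\{|\alpha|,|\beta|\}$. For $0<\lambda_*<\sqrt2$, generic modes freeze at
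\begin{equation}
\Phi_\infty=\frac{\lambda_*^2}{2+\lambda_*^2}\,\cR_\infty\neq0 .
\end{equation}
For all other values of $\lambda_*$, we have $\Phi\to0$. This includes the non-hyperbolic values $0$, $\sqrt2$ and $\sqrt6$. At $\lambda_*=\sqrt2$, the slope converges exponentially in $\phi$, so $J=\infty$.

The other potentials tabulated in \cite{Leon} are covered in the same way. For positive parameters, $V_0e^{-\alpha\phi}+V_1$ gives type $R$ with $\lambda_*=0$, $V_0/\sinh^\alpha(\beta\phi)$ gives type $R$ with $\lambda_*=\alpha\beta$, and $V_0[\cosh(\alpha\phi)-1]$ gives type $O_1$.

\subsection{Third Example: the threshold of acceleration}

Consider $V=V_0(1+\phi^2)^{m/2}e^{-\sqrt2\phi}$, with $|m|<2\sqrt2$. Then $\lambda=\sqrt2-m\phi/(1+\phi^2)$ is positive, and every background is of type $R$ with $\lambda_*=\sqrt2$. Since $\lambda-2/\lambda=-2m/\phi+O(\phi^{-2})$, equation \eqref{ZJ} gives $Z\asymp k^2N^{-2m}$. There are three distinct thresholds.
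\begin{enumerate}
\item Every mode reaches the super-horizon boundary, $Z\to0$, if and only if $m>0$.
\item Generic modes freeze at a non-zero value, $J<\infty$, if and only if $m>1/2$.
\item There is an event horizon, $\int^\infty dN/\cH<\infty$, if and only if $m>1$.
\end{enumerate}
For $0<m\le1/2$, the comoving curvature perturbation tends to zero although $k/\cH\to0$. For all $m>0$, the variables $(x,\lambda,Z)$ tend to the same point $(1/\sqrt3,\sqrt2,0)$. Hence the limiting equilibrium point alone does not decide whether the perturbations freeze.

\section{Concluding Remarks}\label{sec7}

We have classified the late-time behaviour of the Bardeen potential for all expanding solutions with an admissible potential. Its boundedness is decided by the order of vanishing of $V$ at the limit of the field. Individual modes can be unbounded only at a quartic zero. At a zero of higher order the answer depends on the spatial topology: smooth perturbations decay on a torus, while on $\mathbb{R}^3$ some of them are unbounded in $L^2$.

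To finish, we compare our equations with those of \cite{Leon}. Eliminating $p$ between \eqref{Phi} and \eqref{Req} gives
\begin{equation}\label{second}
\frac{d^2\Phi}{dN^2}+\left[7-3x^2-\sqrt6\lambda\frac{1-x^2}{x}\right]\frac{d\Phi}{dN}+\left[6(1-x^2)-\sqrt6\lambda\frac{1-x^2}{x}+Z\right]\Phi=0 .
\end{equation}
The two terms containing $\lambda$ differ from those in the corresponding equation of \cite{Leon}, which we have not used. At $x=\lambda/\sqrt6$ and $Z=0$, equation \eqref{second} has the standard solutions $1$ and $a^{-1-\epsilon}$. Accordingly, we find no exponentially growing super-horizon mode at these points. Also, the divergence of $d\ln|\Phi|/dN$ at the sub-horizon points of \cite{Leon} corresponds to $\Phi$ passing through zero, in agreement with the heteroclinic cycles of \cite{AUW}. By Theorem \ref{main}, the amplitude stays bounded on every rolling background.

Some questions remain open. For a quartic zero, we have only excluded exponential growth at the two endpoints of the band, and also outside the band when the fifth derivative of $V$ does not vanish there. Our results are linear and concern the metric perturbation. They do not imply nonlinear stability; for example, $Q$ can grow while $\Phi$ decays when the field tends to a maximum of $V$. Finally, a perfect fluid would add an entropy mode, and we do not know whether the Lyapunov function \eqref{Lyap} has a counterpart in that case.

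\end{document}
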